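\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\CP{\mathbb{CP}}
\newcommand\HP{\mathbb{HP}}
\newcommand\G{\mathcal G}
\newcommand\op{\mathrm{op}}

\begin{document}

\title[Wirtinger inequalities and quaternionic systoles]{Wirtinger
inequalities in all degrees, Gaussian forms, and quaternionic systoles}
\author{Claude}
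\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Wirtinger inequality for long products of exterior forms of
arbitrary bounded degree, with the optimal order of growth.  It yields
the optimal dependence on the dimension in Gromov's stable systolic
inequality for complex and quaternionic projective spaces, in every
fixed degree.  The symmetric metrics on these spaces are not in
general systolically optimal.  We show that they miss the optimum by a
factor which is independent of the dimension.  In particular, the
stable $4$-systole of a metric on $\HP^m$ is at most $72$ times that
of the symmetric metric of the same volume, for all~$m$.  The main
argument replaces forms of odd degree by Gaussian random forms of even
degree, which commute.
\end{abstract}

\maketitle
\tableofcontents

\section{Gromov's inequality and its quaternionic analogue}

This article is about stable systolic inequalities on projective
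spaces of large dimension.

P.~Pu \cite{Pu} showed in 1952 that the round metric has the longest
systole among metrics of a given area on the real projective plane.
M.~Gromov found a complex counterpart, valid in all dimensions
\cite[4.36]{Gr2}.  To state it, let $X$ be a closed connected oriented
manifold of dimension $n$, with a Riemannian metric $\G$.  The stable
$k$-systole $\stsys_k(\G)$ is the least stable norm of a nonzero
element of the integer lattice in $H_k(X;\R)$.  When $k$ divides $n$,
we put
\[
\rho_k(\G)=\frac{\stsys_k(\G)^{1/k}}{\vol(\G)^{1/n}},
\qquad
\SR_k(X)=\sup_{\G}\rho_k(\G)^n .
\]
Thus $\rho_k$ is a quotient of two lengths, and $\SR_k$ is the optimal
stable systolic ratio.  Gromov's inequality reads
\begin{equation}
\label{gromov}
\stsys_2(\CP^m,\G)^m\leq m!\,\vol(\CP^m,\G),
\end{equation}
and the Fubini--Study metric is extremal.  Behind \eqref{gromov} lies
Wirtinger's inequality for the powers of a $2$-form.

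The quaternionic case turned out differently.  M.~Berger \cite{Be}
computed the ratios of the symmetric metrics.  For the $4$-systole of
$\HP^m$ the value is $(2m+1)!/6^m$.  V.~Bangert, M.~Katz, S.~Shnider
and S.~Weinberger \cite{BKSW} discovered that the symmetric metric of
$\HP^2$ is not optimal.  They proved that $6\leq\SR_4(\HP^2)\leq14$,
and proposed the study of Wirtinger inequalities in higher degrees.

One is then left to ask how much of \eqref{gromov} survives over the
quaternions.  Up to exponential factors, Berger's value is $m^{2m}$,
whereas the classical upper bound $(4m)!/24^m$ is $m^{4m}$.  We show
that the symmetric metric has the correct order.

\begin{theorem}
\label{quat}
Every metric $\G$ on $\HP^m$ satisfies
\[
\stsys_4(\G)^m\leq(6.42\,m^2)^m\,\vol(\G).
\]
If $\G_0$ is the symmetric metric with the same volume as $\G$, then
\[
\stsys_4(\G)\leq72\,\stsys_4(\G_0).
\]
\end{theorem}

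In terms of lengths, $\rho_4(\G)<3\rho_4(\G_0)$ in every dimension.
The number $72$ cannot be lowered below $3$; see Remark~\ref{three}.

Our main result is a Wirtinger inequality for forms of any degree.  We
write $\|\omega\|$ for the comass of an exterior form $\omega$.

\begin{theorem}
\label{main}
Let $1\leq k_1,\ldots,k_d\leq K$ be integers, and put
\[
n=k_1+\cdots+k_d,\qquad
h=\lfloor k_1/2\rfloor+\cdots+\lfloor k_d/2\rfloor .
\]
Exterior forms $\omega_1,\ldots,\omega_d$ of degrees $k_1,\ldots,k_d$
on a Euclidean space satisfy
\begin{equation}
\label{wirt}
\|\omega_1\wedge\cdots\wedge\omega_d\|\leq
\bigl(68K^{3/2}\bigr)^n\,n^{h}\,\|\omega_1\|\cdots\|\omega_d\| .
\end{equation}
The exponent $h$ is optimal: for every list of degrees, there are
forms of unit comass on $\R^n$ whose product has comass at least
$(e\sqrt K)^{-n}n^h$.
\end{theorem}

The classical inequality \cite[1.8.1]{Fe1} has the multinomial
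coefficient $n!/(k_1!\cdots k_d!)$ in place of our constant.  For
bounded degrees this is $n^n$, up to exponential factors.  So the true
constant is the square root of the classical one when the degrees are
even, and each odd degree saves a further factor $\sqrt n$.

Suppose that $n=kd$ and that some product of $d$ classes in
$H^k(X;\R)$ is nonzero.  This condition is necessary and sufficient
for $\SR_k(X)$ to be finite when $b_k(X)>0$ \cite{Gr1,Br}.  It forces
$b_k(X)\geq1$ for even $k$, and $b_k(X)\geq d$ for odd $k$.  These
least values occur for projective spaces, for tori, and for products
of spheres of the same odd dimension.

\begin{theorem}
\label{sys}
Let $X$ have dimension $n=kd$, and assume that some product of $d$
classes of degree $k$ is nonzero.
\begin{enumerate}
\item
If $k$ is even and $b_k(X)=1$, then every metric satisfies
$\rho_k\leq68\,k^{3/2}\sqrt n$.
\item
If $k$ is odd and $b_k(X)=d$, then every metric satisfies
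$\rho_k\leq113\,k^{3/2}\sqrt n$.
\end{enumerate}
\end{theorem}

The order $\sqrt n$ was known for $k=1$, by the stable inequality for
tori of Gromov and Burago--Ivanov \cite{Gr2,BI}, and for $k=2$, by
\eqref{gromov}.  It is attained on projective spaces.

\begin{corollary}
\label{proj}
Let $X$ be a complex or quaternionic projective space of real
dimension $n$, with its symmetric metric $\G_0$.  If $k$ divides $n$
and $b_k(X)=1$, then
\[
\sqrt{\frac{n}{2ek}}\leq\rho_k(\G_0)\leq\SR_k(X)^{1/n}
\leq68\,k^{3/2}\sqrt n .
\]
In particular, $\rho_k(\G)\leq160\,k^2\rho_k(\G_0)$ for every metric
$\G$ on $X$.
\end{corollary}

Mixed degrees and arbitrary Betti numbers are treated in
Corollary~\ref{betti}.

These results settle the order of growth with the dimension, but they
do not give the exact value of any new optimal ratio.  In low
dimensions the known estimates are better than ours, and we do not
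expect our dependence on $k$ to be optimal; see Question~\ref{q}.

Let us compare with earlier work.  Gromov discusses the constant in the
Wirtinger inequality in \cite[4.37]{Gr2}.  The multinomial
coefficient, used by Bangert and Katz \cite{BK}, gives
$\rho_k=O(n)$ in Theorem~\ref{sys}(1).  T.~Goodwillie, J.~Hebda and
Katz \cite{GHK} proved that a product of $d$ possibly distinct
$2$-forms of unit comass has comass at most $d!$.  Hebda and Katz
\cite{HK} improved the constants in higher degrees, by comparing the
comass with the Euclidean norm.  However, a comass estimate that splits
off one factor at a time cannot do better than $\rho_k=O(n^{1-1/k})$;
see Remark~\ref{twofactor}.

There is also a relevant estimate in the theory of fermions,
conjectured by C.~N.~Yang \cite{Ya} and proved by J.~S.~Bell
\cite{Bel}.  In our language, exterior multiplication by a $k$-form
$\omega$ on $\R^n$ has operator norm at most
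$C_kn^{\lfloor k/2\rfloor/2}|\omega|$, where $|\omega|$ is the
Euclidean norm.  Together with \eqref{euclid} below, this gives
$\rho_k=O(n^{3/4-1/(2k)})$ for even $k$.  That is the best bound we
can extract from the literature, and for $k=4$ its exponent is $5/8$.

From this circle of ideas we borrow the device of bounding an odd
operator by its anticommutator with its adjoint; see also \cite{Ch}.
What is new is the way we return to the comass after each such step.
The anticommutator produces a sum of squares, which we read as an
expectation over Gaussian forms of even degree.  These commute, so
their product can be polarized.  A sum of $d$ independent Gaussian
forms is larger than one summand by a factor $\sqrt d$ rather than
$d$, and this saving closes the induction.

Section~\ref{prelim} fixes the notation.  Section~\ref{cliff} treats
$4$-forms by a separate argument in the Clifford algebra, which gives
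the constant of Theorem~\ref{quat}.  Sections~\ref{odd} and
\ref{gauss} contain the two lemmas needed in general, and
\eqref{wirt} is proved in Section~\ref{proof}.  The systolic
inequalities are deduced in Section~\ref{upper}, and the matching lower
bounds are in Section~\ref{lower}.  Section~\ref{hyper} gives an
application to hyperdeterminants.

\section{Comass and stable norm}
\label{prelim}

We identify $\R^n$ with its dual, and let $e_1,\ldots,e_n$ be the
standard basis.  The monomials $e_I$ form an orthonormal basis of the
exterior algebra $\Lambda=\Lambda^*\R^n$, whose Euclidean norm is
written $|\cdot|$.  The comass of a $k$-form is
\[
\|\omega\|=\max\bigl\{|\omega(v_1,\ldots,v_k)|:\
|v_1|=\cdots=|v_k|=1\bigr\}.
\]
The two norms agree in degrees $0$, $1$ and $n$.

Let $W(\omega)$ be the operator $\psi\mapsto\omega\wedge\psi$ on
$\Lambda$.  We abbreviate $\varepsilon_a=W(e_a)$, and denote its
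adjoint, the contraction with $e_a$, by $\iota_a$.  These operators
have norm $1$, and
\begin{equation}
\label{car}
\varepsilon_a\varepsilon_b+\varepsilon_b\varepsilon_a=0,
\qquad
\varepsilon_a\iota_b+\iota_b\varepsilon_a=\delta_{ab}.
\end{equation}
For $J=\{a_1<\cdots<a_r\}$ we put
$\iota_J=\iota_{a_r}\cdots\iota_{a_1}$.  A form $\omega$ of degree
$k\geq1$ satisfies
\begin{equation}
\label{euler}
\omega=\frac1k\sum_{a=1}^ne_a\wedge\iota_a\omega,
\qquad
\|\iota_a\omega\|\leq\|\omega\|.
\end{equation}

\begin{lemma}
\label{contract}
Let $\omega$ be a $k$-form, let $1\leq r\leq k$, and let
$v_1,\ldots,v_{k-r}$ be unit vectors.  Then
\[
\sum_{|J|=r}(\iota_J\omega)(v_1,\ldots,v_{k-r})^2
\leq n^{r-1}\|\omega\|^2 .
\]
\end{lemma}

\begin{proof}
Fix $a_1,\ldots,a_{r-1}$.  The linear functional
\[
u\mapsto\omega(e_{a_1},\ldots,e_{a_{r-1}},u,v_1,\ldots,v_{k-r})
\]
has norm at most $\|\omega\|$.  Hence the squares of its values on the
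basis add up to at most $\|\omega\|^2$.  Now sum over
$a_1,\ldots,a_{r-1}$.
\end{proof}

The case $r=k$ reads
\begin{equation}
\label{euclid}
|\omega|^2\leq n^{k-1}\|\omega\|^2 .
\end{equation}

On a Riemannian manifold, the stable norm of a real homology class is
the infimum of the volumes of real Lipschitz cycles representing it.
The comass $\|x\|^*$ of a cohomology class $x$ is the infimum, over
closed forms representing $x$, of the maximum of the pointwise comass.
These two norms are dual to each other \cite[4.10]{Fe2},
\cite[4.35]{Gr2}.  Integrating a wedge product of representatives
gives the following standard lemma.

\begin{lemma}
\label{integrate}
Let $k_1+\cdots+k_d=n$.  Suppose that
$|\omega_1\wedge\cdots\wedge\omega_d|\leq A\prod_i\|\omega_i\|$ for all
forms $\omega_i$ of degree $k_i$ on $\R^n$.  Then all classes
$x_i\in H^{k_i}(X;\R)$ satisfy
\[
|\langle x_1\cdots x_d,[X]\rangle|\leq A\,\vol(\G)\prod_i\|x_i\|^* .
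\]
\end{lemma}

\section{Clifford multiplication by $4$-forms}
\label{cliff}

By \eqref{car}, the symmetric operators $c_a=\varepsilon_a+\iota_a$
anticommute with one another and have square $1$.  Define $c(\omega)$
by linearity from $c(e_{a_1}\wedge\cdots\wedge e_{a_k})=c_{a_1}\cdots
c_{a_k}$, for distinct indices.  For homogeneous $\omega$ and $\psi$,
the form $c(\omega)\psi$ equals $\omega\wedge\psi$ plus terms of lower
degree.

\begin{proposition}
\label{four}
Every $4$-form $\omega$ on $\R^n$ satisfies
\[
\|c(\omega)\|_\op\leq0.401\,n^2\,\|\omega\| .
\]
\end{proposition}

\begin{proof}
Let $\beta_k$ be the maximum of $\|c(\omega)\|_\op$ over $k$-forms of
comass at most $1$ on $\R^n$.  We bound each of $\beta_3$ and $\beta_4$
in terms of the other.

The form $\iota_a\omega$ does not involve $e_a$.  Hence \eqref{euler}
gives $c(\omega)=\frac14\sum_ac_a\,c(\iota_a\omega)$ for a $4$-form,
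and so
\begin{equation}
\label{b4}
\beta_4\leq\frac n4\,\beta_3 .
\end{equation}

Now let $\tau$ be a $3$-form with $\|\tau\|\leq1$.  The operator
$c(\tau)$ is skew-symmetric.  Each cubic monomial in the $c_a$ has
square $-1$, and two cubic monomials anticommute if they share zero or
two indices.  If they share exactly the index $a$, we write them as
$c_a\,c(e_P)$ and $c_a\,c(e_Q)$, and their product is
$c(e_P\wedge e_Q)$.  This yields the identity
\[
c(\tau)^*c(\tau)=|\tau|^2-c(\sigma),
\qquad
\sigma=\sum_a\iota_a\tau\wedge\iota_a\tau ,
\]
which is familiar from the geometry of connections with torsion
\cite{Ag}.

Define a product by $\langle u\times v,w\rangle=\tau(u,v,w)$, so that
$|u\times v|\leq|u|\,|v|$.  Then
\[
|\tau|^2=\frac16\sum_{a,b}|e_a\times e_b|^2\leq\frac{n^2}6 .
\]
Moreover, $\sigma(v_1,v_2,v_3,v_4)$ is twice the sum
\[
\langle v_1\times v_2,v_3\times v_4\rangle
-\langle v_1\times v_3,v_2\times v_4\rangle
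+\langle v_1\times v_4,v_2\times v_3\rangle ,
\]
so $\|\sigma\|\leq6$.  Combining these facts with \eqref{b4}, we get
\[
\beta_3^2\leq\frac{n^2}6+6\beta_4\leq\frac{n^2}6+\frac{3n}2\,\beta_3 .
\]
It follows that
$\beta_3\leq\bigl(\frac34+\sqrt{\frac9{16}+\frac16}\,\bigr)n
\leq1.604\,n$.  A second use of \eqref{b4} finishes the proof.
\end{proof}

\begin{corollary}
\label{fourforms}
Any $4$-forms $\omega_1,\ldots,\omega_m$ on $\R^{4m}$ satisfy
\[
|\omega_1\wedge\cdots\wedge\omega_m|\leq(6.42\,m^2)^m\prod_i\|\omega_i\| .
\]
\end{corollary}

\begin{proof}
The wedge product is the component of top degree of
$c(\omega_1)\cdots c(\omega_m)1$.  Apply Proposition~\ref{four} with
$n=4m$ to each factor.
\end{proof}

The argument closes up because squaring a $3$-form leads back to
degree~$4$.  Squaring a $5$-form leads to degree $8$, so higher degrees
call for a different method.

\section{An inequality for forms of odd degree}
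\label{odd}

The following lemma plays the part of Hadamard's determinant
inequality.  It comes from reordering the operator
$W(\omega)W(\omega)^*$ by Wick's rule.

\begin{lemma}
\label{hadamard}
If $\omega$ is a form of odd degree, then every $\psi\in\Lambda$
satisfies
\[
|\omega\wedge\psi|^2\leq
\sum_{|J|\ \mathrm{odd}}|\iota_J\omega\wedge\psi|^2 .
\]
\end{lemma}

\begin{proof}
We claim that any two forms $\omega,\omega'$ of degree $k$ satisfy
\begin{equation}
\label{wick}
W(\omega)W(\omega')^*=
\sum_J(-1)^{k-|J|}\,W(\iota_J\omega')^*\,W(\iota_J\omega),
\end{equation}
where the sum includes the empty set.

By bilinearity, we may take $\omega=e_S\wedge e_P$ and
$\omega'=e_S\wedge e_Q$, with $S$, $P$, $Q$ pairwise disjoint and
$|P|=|Q|=p$.  The operators $\nu_a=\iota_a\varepsilon_a$ satisfy
$\varepsilon_a\iota_a=1-\nu_a$, and $\nu_a$ commutes with
$\varepsilon_b$ and $\iota_b$ for $b\neq a$.  Put
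$Z=W(e_Q)^*W(e_P)$.  By \eqref{car}, we have
$W(e_P)W(e_Q)^*=(-1)^pZ$, and this operator commutes with $W(e_S)$.
Thus the left side of \eqref{wick} equals
\[
(-1)^p\prod_{a\in S}(1-\nu_a)\,Z .
\]
On the right side, only subsets $J\subset S$ contribute.  For such a
subset,
\[
\iota_J\omega=\pm e_{S\setminus J}\wedge e_P,
\qquad
\iota_J\omega'=\pm e_{S\setminus J}\wedge e_Q,
\]
with the same sign in both.  The corresponding term is therefore
\[
(-1)^{p+|S\setminus J|}\prod_{a\in S\setminus J}\nu_a\,Z .
\]
Summing over $J$ proves \eqref{wick}.

Taking $\omega'=\omega$, we obtain
\[
0\leq|W(\omega)^*\psi|^2=
\sum_J(-1)^{k-|J|}\,|\iota_J\omega\wedge\psi|^2 .
\]
For odd $k$, the terms with $|J|$ even carry a minus sign.  One of
them, with $J=\emptyset$, is $-|\omega\wedge\psi|^2$.  Discarding the
others gives the lemma.
\end{proof}

Let $\omega_1,\ldots,\omega_d$ be forms of odd degree.  Take
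independent standard real Gaussian variables $g_{t,J}$, and define
random forms
\begin{equation}
\label{eta}
\eta_t=\sum_{|J|\ \mathrm{odd}}g_{t,J}\,\iota_J\omega_t,
\qquad
\eta=\eta_1+\cdots+\eta_d .
\end{equation}
They are in general inhomogeneous.  All their components have even
degree, so they lie in the centre of $\Lambda$.

\begin{proposition}
\label{replace}
Every $\phi\in\Lambda$ satisfies
\[
|\omega_1\wedge\cdots\wedge\omega_d\wedge\phi|
\leq\frac1{d!}\Bigl(\E\,|\eta^d\wedge\phi|^2\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{hadamard} says that
$|\omega_t\wedge\psi|^2\leq\E|\eta_t\wedge\psi|^2$ for every fixed
$\psi$.  Apply this to $\omega_1$.  Then move $\eta_1$ to the right,
condition on it, and apply the inequality to $\omega_2$.  After $d$
such steps we have
\[
|\omega_1\wedge\cdots\wedge\omega_d\wedge\phi|^2
\leq\E\,|\eta_1\wedge\cdots\wedge\eta_d\wedge\phi|^2 .
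\]
Since the $\eta_t$ commute, the polarization formula applies:
\[
\eta_1\wedge\cdots\wedge\eta_d=
\frac1{2^d\,d!}\sum_{s\in\{\pm1\}^d}s_1\cdots s_d\,
(s_1\eta_1+\cdots+s_d\eta_d)^d .
\]
The $\eta_t$ are independent and symmetric, so each sum
$\sum_ts_t\eta_t$ has the same distribution as $\eta$.  The triangle
inequality in $L^2$ completes the proof.
\end{proof}

\section{The comass of a Gaussian form}
\label{gauss}

We need the usual net estimate for the norm of a Gaussian tensor, in a
version that controls high moments.

\begin{lemma}
\label{net}
Let $k\geq1$ and $0\leq j\leq k$.  Let $\xi$ be a centred Gaussian
random $j$-form on $\R^n$ such that
$\E\,\xi(v_1,\ldots,v_j)^2\leq\sigma^2$ for all unit vectors
$v_1,\ldots,v_j$.  Then, for $1\leq d\leq n$,
\[
\bigl(\E\,\|\xi\|^{2d}\bigr)^{1/(2d)}\leq8k\sqrt n\,\sigma .
\]
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a maximal $\frac1{2k}$-separated subset of the unit
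sphere.  A comparison of volumes gives
$|\mathcal N|\leq(1+4k)^n\leq e^{2kn}$.  Replace the vectors
$v_1,\ldots,v_j$, one at a time, by nearest points of $\mathcal N$.
The value of $\xi$ changes by at most $\frac j{2k}\|\xi\|$ in total.
Hence
\[
\|\xi\|\leq2\max_{v\in\mathcal N^j}|\xi(v)| .
\]
Put $q=2k^2n$, so that $|\mathcal N^j|\leq e^q$ and $q\geq2d$.  A
centred Gaussian variable of variance at most $\sigma^2$ has $q$-th
moment at most $q^{q/2}\sigma^q$.  Bounding the maximum by a sum, we
find
\[
\bigl(\E\,\|\xi\|^q\bigr)^{1/q}\leq2e\sqrt q\,\sigma
\leq8k\sqrt n\,\sigma .
\qedhere
\]
\end{proof}

\begin{remark}
\label{twofactor}
Apply the lemma to a $k$-form whose coefficients are independent
standard Gaussian variables.  We see that some nonzero form satisfies
$|\omega|^2\geq\binom nk\|\omega\|^2/(64k^2n)$.  The Hodge star
preserves the comass, and $|\omega\wedge*\omega|=|\omega|^2$.  So, in
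view of \eqref{euclid}, the best constant for a product of two forms
of degrees $k$ and $n-k$ has order $n^{k-1}$.  Iterating the two-factor
inequality therefore costs $n^{k-1}$ for each form.
Theorem~\ref{main} shows that the true average cost is
$n^{\lfloor k/2\rfloor}$.
\end{remark}

\section{The generalized Wirtinger inequality}
\label{proof}

Fix $n$ and $K$, and put $\Theta=25K^{3/2}$.  For
$\omega\in\Lambda^*\R^n$ with homogeneous components $\omega^{(j)}$,
define
\[
L(\omega)=\|W(\omega)\|_\op,
\qquad
N(\omega)=\sum_j\Theta^j\,n^{\lfloor j/2\rfloor}\,\|\omega^{(j)}\| .
\]
Both are norms.  The first is submultiplicative and satisfies
$|\omega|\leq L(\omega)$.

\begin{proposition}
\label{induction}
Let $0\leq k\leq K$.  If $\alpha_1,\ldots,\alpha_l$ are any elements of
$\Lambda^*\R^n$ with no components of degree greater than $k$, then
\begin{equation}
\label{claim}
L(\alpha_1\wedge\cdots\wedge\alpha_l)\leq
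e^{kn/K}\prod_{i=1}^lN(\alpha_i).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $k$, for all $l$ at once.  The case $k=0$ is
trivial.  Let $k\geq1$.  Expanding the product and using the triangle
inequality, we may assume that each $\alpha_i$ is homogeneous.  Up to
sign and scaling, the product is then
\[
\omega_1\wedge\cdots\wedge\omega_d\wedge\Psi ,
\]
where the $\omega_t$ are $k$-forms of unit comass, and $\Psi$ is a
product of forms of degree less than $k$.  If $d=0$, the inductive
hypothesis applies.  If $d>n$, the product vanishes.  So assume
$1\leq d\leq n$.

Let $\Pi$ be $e^{(k-1)n/K}$ times the product of the norms $N$ of the
factors of~$\Psi$.  We must show that
\begin{equation}
\label{goal}
L(\omega_1\wedge\cdots\wedge\omega_d\wedge\Psi)\leq
e^{n/K}\bigl(\Theta^kn^{\lfloor k/2\rfloor}\bigr)^d\,\Pi .
\end{equation}

\emph{The case of even $k$.}  Expand each $\omega_t$ by \eqref{euler}.
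Since $L(e_a)=1$, the left side of \eqref{goal} is at most
\[
n^d\max_{a_1,\ldots,a_d}
L(\iota_{a_1}\omega_1\wedge\cdots\wedge\iota_{a_d}\omega_d\wedge\Psi).
\]
Each form $\iota_a\omega_t$ has degree $k-1$, and
$N(\iota_a\omega_t)\leq\Theta^{k-1}n^{k/2-1}$.  The inductive
hypothesis now gives \eqref{goal}.

\emph{The case of odd $k$.}  Let $\eta$ be the Gaussian form
\eqref{eta}, and let $\psi\in\Lambda$ have unit Euclidean norm.  The
components of $\eta$ have degree less than $k$.  So the inductive
hypothesis, applied to $d$ copies of $\eta$ and the factors of $\Psi$,
gives
\[
|\eta^d\wedge\Psi\wedge\psi|\leq N(\eta)^d\,\Pi
\]
for every value of $\eta$.  Proposition~\ref{replace}, with
$\phi=\Psi\wedge\psi$, then yields
\begin{equation}
\label{step}
L(\omega_1\wedge\cdots\wedge\omega_d\wedge\Psi)\leq
\frac{\Pi}{d!}\,\bigl(\E\,N(\eta)^{2d}\bigr)^{1/2}.
\end{equation}

For odd $r\leq k$, the component of $\eta$ of degree $k-r$ is
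\[
\eta^{(k-r)}=\sum_{t=1}^d\sum_{|J|=r}g_{t,J}\,\iota_J\omega_t .
\]
By Lemma~\ref{contract}, its value on any tuple of unit vectors has
variance at most $d\,n^{r-1}$.  Lemma~\ref{net} and the triangle
inequality in $L^{2d}$ therefore give
\begin{align*}
\bigl(\E\,N(\eta)^{2d}\bigr)^{1/(2d)}
&\leq\sum_{r\ \mathrm{odd}}\Theta^{k-r}\,n^{(k-r)/2}
\cdot8k\sqrt n\cdot\sqrt d\,n^{(r-1)/2}\\
&\leq9k\sqrt{nd}\;\Theta^{k-1}\,n^{(k-1)/2}.
\end{align*}
In the second line we used $1+\Theta^{-2}+\Theta^{-4}+\cdots\leq9/8$.

Insert this in \eqref{step}, and use $d!\geq(d/e)^d$.  The right side
of \eqref{step} is at most
\[
\Bigl(\frac{9ek}{\Theta}\sqrt{\frac nd}\,\Bigr)^d
\bigl(\Theta^kn^{(k-1)/2}\bigr)^d\,\Pi .
\]
Since $9e<25$ and $k\leq K$, we have $9ek/\Theta\leq K^{-1/2}$.  Using
$x\leq e^x$, we see that the first factor is at most
\[
\Bigl(\frac n{Kd}\Bigr)^{d/2}\leq e^{n/K}.
\]
This proves \eqref{goal}.
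\end{proof}

\begin{proof}[Proof of inequality \eqref{wirt}]
The comass of $\omega_1\wedge\cdots\wedge\omega_d$ is attained on an
$n$-dimensional subspace.  Restriction to a subspace does not increase
the comass of the factors, so we may assume that the forms live on
$\R^n$.  Proposition~\ref{induction} with $k=K$ gives
\[
|\omega_1\wedge\cdots\wedge\omega_d|\leq
e^n\,\Theta^n\,n^h\prod_i\|\omega_i\| ,
\]
and $e\Theta<68K^{3/2}$.
\end{proof}

\section{Upper bounds for systolic ratios}
\label{upper}

Suppose first that $b_k(X)=1$, and let $x$ generate the integer
lattice in $H^k(X;\R)$.  By duality, $\|x\|^*=1/\stsys_k(\G)$.  If
$n=kd$ and $x^d\neq0$, then $\langle x^d,[X]\rangle$ is a nonzero
integer.  So Lemma~\ref{integrate} gives
\begin{equation}
\label{rankone}
\stsys_k(\G)^d\leq A\,\vol(\G),
\end{equation}
exactly as in Gromov's proof of \eqref{gromov}.  With
Corollary~\ref{fourforms}, this proves the first inequality of
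Theorem~\ref{quat}.  With \eqref{wirt}, it proves
Theorem~\ref{sys}(1).

\begin{proof}[Proof of Theorem~\ref{sys}(2)]
We use the John ellipsoid, as Burago and Ivanov \cite{BI} do for
$k=1$.  Put $s=\stsys_k(\G)$.  Give $H_k(X;\R)\cong\R^d$ the Euclidean
structure whose unit ball is the ellipsoid of largest volume inside the
unit ball of the stable norm.  The Euclidean norm dominates the stable
norm, so nonzero lattice vectors have Euclidean length at least $s$.
By Minkowski's theorem, the covolume $D$ of the integer lattice
satisfies $D\geq(s/\sqrt d)^d$.

John's theorem \cite{Jo} provides Euclidean unit vectors $u_j$ and
weights $\mu_j>0$ such that
\[
\sum_j\mu_j\,u_j\otimes u_j=\mathrm{Id},
\qquad
\sum_j\mu_j=d,
\]
and such that the functionals $y_j=\langle u_j,\cdot\rangle$ satisfy
$\|y_j\|^*\leq1$.  By the Cauchy--Binet formula,
\[
1=\sum_{j_1<\cdots<j_d}\mu_{j_1}\cdots\mu_{j_d}
\det(u_{j_1},\ldots,u_{j_d})^2
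\leq\frac{d^d}{d!}\max\det(u_{j_1},\ldots,u_{j_d})^2 .
\]
After renumbering, we have $|\det(u_1,\ldots,u_d)|\geq e^{-d/2}$.

Let $x_1,\ldots,x_d$ be a basis of the integer lattice in $H^k(X;\R)$.
Since $k$ is odd, the $d$-fold cup product is alternating.  Hence
$\langle x_1\cdots x_d,[X]\rangle$ is a nonzero integer, and
\[
y_1\cdots y_d=\pm D\det(u_1,\ldots,u_d)\,x_1\cdots x_d .
\]
Lemma~\ref{integrate} and \eqref{wirt} now give
\[
\Bigl(\frac s{\sqrt{ed}}\Bigr)^d\leq
\bigl(68k^{3/2}\bigr)^n\,n^{(n-d)/2}\,\vol(\G).
\]
Since $d\leq n$ and $68\sqrt e<113$, the result follows.
\end{proof}

For general Betti numbers, we follow the scheme of \cite{BK}.  Let
$\Gamma_b$ be the least constant with the following property.  If the
shortest nonzero vector of a lattice in a $b$-dimensional normed space
has norm $s$, then the dual lattice contains $b$ linearly independent
vectors of dual norm at most $\Gamma_b/s$.  Clearly $\Gamma_1=1$, and
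W.~Banaszczyk \cite{Ba} proved that $\Gamma_b\leq Cb(1+\log b)$ with an
absolute constant $C$.

\begin{corollary}
\label{betti}
In the notation of Theorem~\ref{main}, suppose that some product of
real cohomology classes of degrees $k_1,\ldots,k_d$ is nonzero on the
$n$-manifold $X$.  Then every metric on $X$ satisfies
\[
\prod_{i=1}^d\stsys_{k_i}(\G)\leq
\bigl(68K^{3/2}\bigr)^n\,n^h
\Bigl(\prod_{i=1}^d\Gamma_{b_{k_i}(X)}\Bigr)\vol(\G).
\]
\end{corollary}

\begin{proof}
Each space $H^{k_i}(X;\R)$ is spanned by integer classes of comass at
most $\Gamma_{b_{k_i}(X)}/\stsys_{k_i}(\G)$.  By multilinearity, some
product of such classes is a nonzero integer multiple of the top class.
Apply Lemma~\ref{integrate} and \eqref{wirt}.
\end{proof}

\section{Symmetric metrics and lower bounds}
\label{lower}

We first complete the proof of Theorem~\ref{main}.  Put
$j_i=\lfloor k_i/2\rfloor$.  Write $\R^n=\C^h\oplus\R^{n-2h}$, where
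the second summand has one coordinate $t_i$ for each odd degree $k_i$.
Let $\Omega$ be the K\"ahler form of $\C^h$, and set
\[
\omega_i=\frac{\Omega^{j_i}}{j_i!}\quad(k_i\text{ even}),
\qquad
\omega_i=dt_i\wedge\frac{\Omega^{j_i}}{j_i!}\quad(k_i\text{ odd}).
\]
These forms have unit comass by the classical Wirtinger inequality
\cite[1.8.2]{Fe1}.  In the odd case, one evaluates on an orthonormal
frame all of whose vectors but the first lie in the kernel of $dt_i$.
Since $n^h/h!\leq e^n$ and $j_i!\leq K^{j_i}$, we have
\[
|\omega_1\wedge\cdots\wedge\omega_d|=\frac{h!}{j_1!\cdots j_d!}
\geq e^{-n}K^{-n/2}\,n^h ,
\]
as required.

Now normalize the symmetric metric $\G_0$ to have maximal sectional
curvature $4$.  The linear subspaces $\CP^j\subset\CP^m$ and
$\HP^j\subset\HP^m$ minimize volume in their real homology classes.
Their volumes are $\pi^j/j!$ and $\pi^{2j}/(2j+1)!$, respectively
\cite{Be}.  With $n=kd$, it follows that
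\begin{equation}
\label{values}
\rho_k(\CP^m,\G_0)^n=\frac{(n/2)!}{\bigl((k/2)!\bigr)^d},
\qquad
\rho_k(\HP^m,\G_0)^n=\frac{(n/2+1)!}{\bigl((k/2+1)!\bigr)^d}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{proj}]
We have $(n/2)!\geq(n/2e)^{n/2}$ and $(k/2+1)!\leq k^{k/2}$.  So both
quantities in \eqref{values} are at least $(n/2ek)^{n/2}$.  The upper
bound is Theorem~\ref{sys}(1), and $68\sqrt{2e}<160$.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{quat}]
By \eqref{values},
\[
\frac{\stsys_4(\G_0)^m}{\vol(\G_0)}=\frac{(2m+1)!}{6^m}
\geq\Bigl(\frac{2m^2}{3e^2}\Bigr)^m .
\]
Compare this with the first inequality of the theorem, and note that
$6.42\cdot\frac32e^2<72$.
\end{proof}

\begin{remark}
\label{three}
M.~Brunnbauer \cite{Br}, extending the comparison made in \cite{BKSW},
proved that $\SR_k$ depends only on the integral multilinear
intersection form on $H^k$.  In particular,
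\[
\SR_4(\HP^m)=\SR_4(\CP^{2m})\geq\frac{(2m)!}{2^m}.
\]
This is $3^m/(2m+1)$ times the ratio of the symmetric metric of
$\HP^m$.  Hence no constant smaller than $3$ can replace $72$ in
Theorem~\ref{quat}.  His theorem also shows that the order $\sqrt n$ in
Theorem~\ref{sys}(1) is optimal for every manifold on which the
generator satisfies $\langle x^d,[X]\rangle=1$.
\end{remark}

\section{Hyperdeterminants and a question}
\label{hyper}

A square matrix of size $m$ satisfies $|\det T|\leq\|T\|^m$, where
$\|T\|$ is the operator norm.  Theorem~\ref{main} extends this to
tensors.  Let $k$ be even, let $T$ be a $k$-linear form on $\R^m$, and
let $\|T\|$ be its maximum on unit vectors.  Cayley's first
hyperdeterminant is
\[
\Det T=\frac1{m!}\sum_{\pi_1,\ldots,\pi_k\in S_m}
\sgn(\pi_1\cdots\pi_k)\prod_{t=1}^mT_{\pi_1(t)\ldots\pi_k(t)} .
\]

\begin{corollary}
There is a constant $C_k$, depending only on $k$, such that
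\[
|\Det T|\leq C_k^m\,(m!)^{k/2-1}\,\|T\|^m .
\]
The exponent $k/2-1$ is optimal.
\end{corollary}

\begin{proof}
On the direct sum of $k$ copies of $\R^m$, consider the $k$-form
\[
\omega=\sum T_{a_1\ldots a_k}\,
e^{(1)}_{a_1}\wedge\cdots\wedge e^{(k)}_{a_k}.
\]
Then $\|\omega\|\leq k!\,\|T\|$ and $|\omega^m|=m!\,|\Det T|$.  Apply
\eqref{wirt} with $n=km$, and use $m^m\leq e^m\,m!$.  The tensor
product of $k/2$ copies of the scalar product has norm $1$ and
hyperdeterminant $(m!)^{k/2-1}$.
\end{proof}

Our constants grow polynomially with the degree, and we do not know
whether they need to grow at all.

\begin{question}
\label{q}
Is there an absolute constant $C$ such that all forms of unit comass
and of degrees $k_1,\ldots,k_d$, with sum $n$, satisfy
\[
\|\omega_1\wedge\cdots\wedge\omega_d\|\leq
C^n\Bigl(\frac{n!}{k_1!\cdots k_d!}\Bigr)^{1/2}\,?
\]
A positive answer would replace the factor $160k^2$ of
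Corollary~\ref{proj} by an absolute constant.
\end{question}

\end{document}
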